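# Timelike and null geodesic completeness are independent in vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth, globally hyperbolic solution of the Einstein vacuum equations on $\mathbb R^4$ in which every timelike geodesic is complete, while some null geodesic is not. We also construct one which is null complete but timelike incomplete. Thus the independence of these two notions of singularity, found for unconstrained metrics by Kundt, Geroch and Beem, survives the field equations. In particular, the recent timelike Penrose theorem of Minguzzi–Ohanyan–Takahashi is not an instance of a general implication between them. Our examples are cylindrical gravitational waves. In the first, a train of thin pulses confines one light ray to finite affine length while separating it from every massive particle.

## 1 Introduction

A spacetime is regarded as singular if it contains an incomplete causal geodesic. This covers two phenomena: a freely falling observer may run out of proper time, or a light ray may run out of affine parameter. Hawking's singularity theorem predicts the first, Penrose's the second, and their joint theorem one or the other; see [11, Ch. 8].

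For general Lorentzian metrics the two are unrelated, by examples going back to Kundt [13], Geroch [10] and Beem [1] (see also [2, Ch. 6]). No field equation is imposed in those examples. Curvature assumptions can change the picture. For instance, Lafuente-López [14] showed that timelike, null and spacelike completeness coincide on locally symmetric Lorentzian manifolds.

The assumptions relevant to relativity concern the Ricci tensor, and passing from null to timelike incompleteness under them has been a recurring problem. Burkhart–Pollack [5] raised it for spacetimes obtained by gluing, in connection with Bartnik's splitting conjecture. Burgos–García-Heveling–Graf [4] obtained a timelike conclusion in Penrose's theorem under additional curvature hypotheses. Very recently, in the course of proving Bartnik's conjecture, Minguzzi–Ohanyan–Takahashi established the following. They in fact allow any lower bound on the timelike Ricci curvature.

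**Theorem 1.1** (Minguzzi–Ohanyan–Takahashi [16]). *Consider a globally hyperbolic spacetime of dimension at least three with nonnegative timelike Ricci curvature. If it has a noncompact Cauchy hypersurface and a compact future trapped surface, then it is future timelike geodesically incomplete, as well as future null geodesically incomplete.*

They also replaced null by timelike completeness in Galloway's null splitting theorem. In a related development, Heidenreich–Lange [12] removed null completeness from Beem's criterion for finite compactness.

This leaves a basic question: *must a timelike complete, globally hyperbolic spacetime with nonnegative timelike Ricci curvature be null complete?* A positive answer would turn every null singularity theorem for such spacetimes into a timelike one. To our knowledge the question has remained open, and so has its restriction to vacuum. We answer both in the negative.

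**Theorem 1.2** (Timelike complete, null incomplete). *There is a smooth, globally hyperbolic, Ricci-flat Lorentzian metric on $\mathbb R^4$ which is timelike geodesically complete, to the future and to the past, and has a future incomplete null geodesic.*

The opposite implication fails too.

**Theorem 1.3** (Null complete, timelike incomplete). *There is a smooth, globally hyperbolic, Ricci-flat Lorentzian metric on $\mathbb R^4$ which is null geodesically complete and has a future incomplete timelike geodesic.*

**Remark 1.4** (On dimension and inextendibility). Products with Euclidean space extend Theorem 1.2 to all dimensions at least four. In lower dimensions Ricci-flat metrics are flat, so no example exists, by [14]. Moreover, timelike complete globally hyperbolic spacetimes admit no continuous extension, by Galloway–Ling–Sbierski [9]. The singularity in Theorem 1.2 therefore cannot be removed by enlarging the spacetime.

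Both metrics are Einstein–Rosen waves [7]. We refer to Berger–Chruściel–Moncrief [3] for the global theory of asymptotically flat cylindrical waves, and to Szybka–Naqvi [17] for chaotic geodesic motion in standing ones. Our waves consist of thin pulses, each of which implodes onto the axis and leaves again. Such a pulse acts on geodesics like a shell of null dust. This is an elementary case of a phenomenon studied by Burnett [6] and Luk–Rodnianski [15], and we prove the version we need.

Repeated pulses can make a light ray incomplete, much as in Fermi acceleration [8]. The difficulty is that fast massive particles follow the ray for a long time, and all of them must eventually be shaken off. Their mass has only a small effect during the little affine time that the ray can afford. We detect and amplify this effect with an explicit finite sequence of pulses.

Section 2 collects preliminary material on Einstein–Rosen waves, their geodesics and the thin pulse limit. Section 3 proves Theorem 1.2. Subsection 3.2 computes the effect of one strong pulse, Subsection 3.3 separates massive particles from the ray, and Subsection 3.4 treats small angular momentum. These ingredients are combined in Subsection 3.5. Section 4 lists some remaining questions, and Appendix A proves Theorem 1.3.

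### 1.1 Notation & conventions

The signature is $(+,-,-,-)$. On $\mathbb R^4$ we use coordinates $(t,x,y,z)$, polar coordinates $(r,\theta)$ in the $(x,y)$-plane, and
$$u=t-r,\qquad v=t+r,\qquad \rho=v-u=2r .$$
The *axis* is $\{r=0\}$.

Unless stated otherwise, geodesics are causal, future directed and future inextendible. Their affine parameter $s$ starts at $0$, and a dot denotes $d/ds$. We identify a geodesic with its initial vector. This gives meaning to compact families of geodesics, and lets us follow one family in several metrics that agree at the initial points. We write $a\sim b$ if $a/b\to1$.

## 2 Preliminary material

### 2.1 Einstein–Rosen waves and their geodesics

For $f\in C^\infty(\mathbb R)$ put
$$\psi=\frac1\pi\int_0^\pi f(t+r\cos\alpha)\,d\alpha=\frac1\pi\int_u^v\frac{f(\tau)\,d\tau}{\sqrt{(v-\tau)(\tau-u)}} . \tag{2.1}$$
This is the rotational average of $f(t+x)$. Hence it is a smooth radial solution of the wave equation on $\mathbb R^{1+2}$, equal to $f(t)$ on the axis. Define
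$$\nu=\int_0^r r'(\psi_t^2+\psi_r^2)(t,r')\,dr'\ge0,\qquad \Omega=e^{2(\nu-\psi)},$$
$$g_f=\Omega\,du\,dv-r^2e^{-2\psi}d\theta^2-e^{2\psi}dz^2 .$$
With $\chi=\sqrt\rho\,\psi$, the wave equation gives
$$\nu_v=\rho\psi_v^2,\qquad \nu_u=-\rho\psi_u^2,\qquad \chi_{uv}=\frac{\chi}{4\rho^2}. \tag{2.2}$$
These are the vacuum equations for a metric of this form [7], so $g_f$ is Ricci-flat. It is smooth on $\mathbb R^4$, because $\psi$ and $\nu$ are smooth and even in $r$, and $\nu$ vanishes on the axis.

Along a causal curve $|dr/dt|\le1$. On bounded $t$-intervals $r$ is thus bounded, and then so are the $t$-derivatives of $x,y,z$. Hence the level sets of $t$ are Cauchy hypersurfaces, and $g_f$ is globally hyperbolic.

We will use the following *locality* throughout: at $(u,v)$, the metric depends only on $f|_{[u,v]}$, and it is the Minkowski metric if this restriction vanishes.

A geodesic $\sigma$ has the conserved quantities
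$$m^2=g_f(\dot\sigma,\dot\sigma),\qquad p=e^{2\psi}\dot z,\qquad J=2r^2e^{-2\psi}|\dot\theta|,\qquad M=m^2+p^2 .$$
Off the axis, the geodesic equations give
$$\Omega\dot u\dot v=\mu:=m^2+p^2e^{-2\psi}+J^2e^{2\psi}\rho^{-2},\qquad \frac{d}{ds}(\Omega\dot u)=\Omega_v\dot u\dot v+\mu_v .$$
We call $\sigma$ *radial* if $M=J=0$. Otherwise $v$ increases strictly to $\infty$ along $\sigma$, and we write $s(v)$ for the parameter at which the value $v$ is reached. With $P=\Omega\dot u$, off the axis,
$$\frac{du}{dv}=\frac{P^2}{\Omega\mu},\qquad \frac{d\log P}{dv}=\partial_v\log(\Omega\mu),\qquad \frac{ds}{dv}=\frac P\mu . \tag{2.3}$$
If $\psi=0$ and $\Omega$ is constant, (2.3) gives $\Omega\ddot v=-\Omega\ddot u=2J^2\rho^{-3}$. In that case, with $q=\Omega uv$,
$$E:=\dot u+\dot v\ \text{ is constant},\qquad \ddot q=2M,\qquad \dot q=\rho P+\Omega uE . \tag{2.4}$$

### 2.2 Decay estimates and pulses

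Write $N[\psi]=|\psi|+(1+\sqrt\rho)|\psi_v|$.

**Lemma 2.1** (Decay). *Let $f$ be supported in $[0,w]$, with $|f|\le B$, and put $k(v)=\frac1\pi\int_0^\infty f'(v-\tau)\tau^{-1/2}d\tau$. Then*
$$|\psi|\le B\sqrt{w/\rho},\qquad |\sqrt\rho\,\psi_v-k(v)|\le B\sqrt w/\rho . \tag{2.5}$$
*If $d=v-w\ge w$, then*
$$|k(v)|\le Bw\,d^{-3/2},\qquad N[\psi]\le 3B\sqrt{w/d}\,(1+1/d). \tag{2.6}$$

*Proof.* The probability measure in (2.1) gives an interval of length $w\le\rho$ mass at most $\frac2\pi\arcsin\sqrt{w/\rho}\le\sqrt{w/\rho}$. This proves the first bound, which is trivial for $w>\rho$. For $u<0$,
$$\chi=\frac1\pi\int_0^\rho f(v-\tau)\,\tau^{-1/2}(1-\tau/\rho)^{-1/2}d\tau ,$$
so $\chi_v\to k(v)$ as $u\to-\infty$. Integrating the last equation of (2.2) in $u$ gives $|\chi_v-k|\le B\sqrt w/(4\rho)$. Since $\sqrt\rho\,\psi_v=\chi_v-\chi/(2\rho)$, we obtain (2.5).

For $v>w$ we have $k(v)=-\frac1{2\pi}\int f(\tau)(v-\tau)^{-3/2}d\tau$, which bounds $k$. Finally, either $u\ge w$ and $N[\psi]=0$, or $\rho\ge d$ and (2.5) applies. ∎

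**Lemma 2.2** (Past completeness and radial geodesics). *If $f$ vanishes on $(-\infty,0]$, then all causal geodesics of $g_f$ are past complete, and the radial ones are also future complete.*

*Proof.* Follow a geodesic to the past. If it enters $\{v<0\}$, it stays in this Minkowskian region and is complete. Otherwise $v$ stays bounded and $u\to-\infty$. By locality and (2.5), $\psi$ and $\sqrt\rho\,\psi_v$ are bounded along it once $\rho\ge1$. Thus $\Omega$ has a positive lower bound and $\partial_v\log(\Omega\mu)$ is bounded, so $P$ is bounded by (2.3). In the radial case $P$ is constant. In both cases $\int\Omega\,du/P$ diverges.

To the future, a radial geodesic eventually has constant $u$ and constant $\Omega\dot v$. Since
$$\partial_v\log\Omega=2\rho\psi_v^2-2\psi_v\ge-\frac1{2\rho},$$
we get $\Omega\ge c\rho^{-1/2}$ for large $v$. Hence $\int\Omega\,dv=\infty$. ∎

Fix a nonzero $\phi\in C_c^\infty((0,1))$ with $\phi\ge0$. The associated function $k_\phi$ of Lemma 2.1 lies in $L^1\cap L^2$. It is nonzero, since its primitive $\frac1\pi\int_0^\infty\phi(v-\tau)\tau^{-1/2}d\tau$ is not constant. We normalize $\phi$ so that $2\int k_\phi^2=1$.

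**Definition 2.3** (Configurations and steps). A function $f\in C_c^\infty(\mathbb R)$ is *quiet after* $\xi$ if
$$\operatorname{supp}f\subset(-\infty,\xi)\qquad\text{and}\qquad\sup_{v\ge\xi}N[\psi]<1/10 .$$
We then call $(f,\xi)$ a *configuration*. A *step* of length $L>0$, strength $A>1$ and width $w>0$ replaces it by
$$\Big(f+\sqrt{\log A}\;\phi\big(\tfrac{\,\cdot\,-\xi}{w}\big),\ \xi+L\Big).$$
We always take $w$ so small that the new function is quiet after $\xi+L/2$, as (2.6) permits.

By locality, a step leaves the metric on $\{v\le\xi\}$ unchanged.

### 2.3 The thin pulse limit

Fix a configuration, translated so that $\xi=0$, and fix $A$. Let $\psi,\Omega,\mu$ refer to the metric before the step. On $\{v\ge0\}$ put
$$\Omega_A=A\Omega\quad\text{for }u<0,\qquad \Omega_A=\Omega=1\quad\text{for }u\ge0 .$$

Let $\sigma$ be a nonradial geodesic starting in $\{v\le0\}$, which meets $v=0$ off the axis with data $(u,P,s)$. Its *refracted path* is the solution of (2.3) with $\Omega_A$ in place of $\Omega$ and with initial data $(u,AP,s)$ at $v=0$. This solution is unique while $\rho>0$, since it crosses $u=0$ at most once, and transversally.

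If $J>0$, the refracted path exists for all $v\ge0$. Indeed, it could approach the axis only where $\psi=0$ and $\Omega_A$ is piecewise constant. There (2.4) gives $J^2\rho^{-2}\le\Omega_AE^2/4$.

**Lemma 2.4** (Thin pulses). *Suppose the refracted path of $\sigma$ has $\rho>0$ on $[0,v_1]$, where $v_1>0$. Let $\sigma_j\to\sigma$ start in $\{v\le0\}$, and let $w_j\to0$. Follow $\sigma_j$ after the step of strength $A$ and width $w_j$. Then its data $(u,P,s)$ at $v_1$ converge to those of the refracted path.*

*Moreover, the new coefficients $\Omega^j$ converge to $\Omega_A$ for $v>0$, $u\ne0$. They are uniformly bounded on compact subsets of $\{\rho>0\}$.*

*Proof.* Let $k_j(v)=\sqrt{\log A}\,w_j^{-1/2}k_\phi(v/w_j)$. Then $k_j\to0$ in $L^1$, and $2\int_0^vk_j^2\to\log A$ for every $v>0$. By (2.5), uniformly on compact subsets of $\{\rho>0\}$,
$$\psi^j=\psi+o(1),\qquad \sqrt\rho\,\psi^j_v=\sqrt\rho\,\psi_v+k_j+o(1).$$
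Consequently,
$$\begin{aligned}\nu^j_v&=\nu_v+k_j^2+O(|k_j|)+o(1),\\ \partial_v\log(\Omega^j\mu^j)&=\partial_v\log(\Omega\mu)+2k_j^2+O(|k_j|)+o(1).\end{aligned}\tag{2.7}$$
Integrating the first line from $v=0$ shows that $\Omega^j\to A\Omega$ locally uniformly on $\{u<0<v\}$. For $u\ge w_j$ we have $\Omega^j=1$. The same integration bounds $\nu^j$ on any line $u=u_0<0$, for bounded $v$. Since $\nu^j$ is nonnegative and nonincreasing in $u$, the $\Omega^j$ have uniform positive upper and lower bounds on compact subsets of $\{\rho>0\}$.

Choose $\delta>0$ with $\rho\ge2\delta$ on the refracted path. Follow $\sigma_j$ from $v=0$ until $v=v_1$ or $\rho=\delta$, whichever comes first. By (2.3) and (2.7), the functions $\log P_j-2\int_0^vk_j^2$ are bounded and equicontinuous. Hence $du_j/dv$ lies between two positive constants.

Along a subsequence, $u_j$ converges uniformly to a strictly increasing function, and $P_j$ converges boundedly for $v>0$. By dominated convergence, the limit solves the integral equations of the refracted path, so it is that path. In particular $\rho=\delta$ is not reached for large $j$. The argument applies to every subsequence, which proves the claim. ∎

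## 3 A timelike complete, null incomplete wave

### 3.1 The main result

We prove the following more precise form of Theorem 1.2. Note that every timelike geodesic has $M>0$.

**Theorem 3.1** (Timelike complete, null incomplete). *There is $f\in C^\infty(\mathbb R)$, vanishing on $(-\infty,0]$, such that every causal geodesic of $g_f$ with $M>0$ is complete, while some null geodesic with $M=0$ and $J=1$ is future incomplete.*

### 3.2 States and the mirror map

In this subsection and the next, all geodesics have $J=1$. Put
$$\mu_0(\rho)=M+\rho^{-2},\qquad h(\rho)=\rho^{-1}-M\rho,\qquad\text{so that } h'=-\mu_0 .$$

**Definition 3.2** (States). Let $(f,\xi)$ be a configuration, and let a geodesic meet $v=\xi$ with data $(u,P,s)$. Its *state* is $(M,X,Y,S)$, where
$$Y=P,\qquad X=\int_u^{\xi-\delta}\Omega\mu\,du'-h(\delta),\qquad S=s+\frac1Y\int_u^\xi\Omega\,du' .$$
The integrals are oriented and taken along $v=\xi$. Here $\delta>0$ is any number such that $f=0$ on $[\xi-\delta,\infty)$. Since $h'=-\mu_0$, its choice does not matter.

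States range in $\{M\ge0,\ Y>0\}$ and depend continuously on the geodesic. We always have $s(\xi)\le S$. We will see that $S$ is the parameter at which a very strong pulse would bring the geodesic to the vicinity of the axis.

The state of a refracted path at $v=\xi+L$ is defined in the same way, using $\Omega_A$. By Lemma 2.4 and dominated convergence, *the state after a step tends to the state of the refracted path as $w\to0$*. The convergence is uniform on compact families, since the lemma allows $\sigma_j$ to vary.

**Definition 3.3** (The mirror map). For $L>0$ define $T_L(M,X,Y,S)=(M,X',Y',S')$ as follows.

(i) In the *outer case* $X\le h(L)$, put
$$\begin{gathered}Y'=\frac{\mu_0(L)}Y,\qquad X'=\frac{\mu_0(L)\,(h(L)-X)}{Y^2}-h(L),\\ S'=S+\frac LY+\frac{LY}{\mu_0(L)}+\frac{h(L)-X}{\mu_0(L)Y}.\end{gathered}\tag{3.1}$$

(ii) In the *inner case* $X>h(L)$, let $v_0\in(0,L)$ solve $h(v_0)=X$. Take the Minkowski geodesic with constants $M$ and $J=1$ which leaves $(u,v)=(0,v_0)$ with $\dot v=Y$, at parameter $S+v_0/Y$. Evaluate it at $v=L$, and put
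$$Y'=\dot u,\qquad X'=-h(\rho),\qquad S'=s+\rho/Y' .$$
Here $\rho<L$, so $X'<-h(L)$.

**Proposition 3.4** (Strong pulses). *The map $T_L$ is continuous. Let $(f,\xi)$ be a configuration, $K$ a compact family of geodesics starting in $\{v\le\xi\}$, and $\eta>0$. Make a step of length $L$, with $A$ sufficiently large and then $w$ sufficiently small. Then the new state of each geodesic in $K$ is within $\eta$ of the image under $T_L$ of its old state $(M,X,Y,S)$. Moreover, $s(\xi+L)>S-\eta$.*

*Proof.* Take $\xi=0$. It suffices to study the refracted paths as $A\to\infty$. All error terms below are uniform on $K$. Choose $\delta>0$ such that $f=0$ on $[-\delta,\infty)$ and all of $K$ meets $v=0$ in $\{u<-\delta\}$.

**STEP 1: The approach.** Put $V=Av$ and $\tilde P=P/A$, and use $u$ as the variable. The equations become
$$\frac{dV}{du}=\frac{\Omega\mu}{\tilde P^2},\qquad \frac{d\log\tilde P}{du}=\frac{\partial_v(\Omega\mu)}{A\tilde P^2},\qquad \frac{ds}{du}=\frac{\Omega}{\tilde P}. \tag{3.2}$$
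The coefficients are evaluated at $(u,V/A)$, and initially $V=0$, $\tilde P=Y$. This system is smooth in $1/A$ at $0$. Up to $O(1/A)$, we therefore have at $u=-\delta$
$$\tilde P=Y,\qquad V=\frac{X+h(\delta)}{Y^2},\qquad \frac{dV}{du}=\frac{\mu_0(\delta)}{Y^2},\qquad s=S-\frac\delta Y .$$

**STEP 2: The bounce.** While $-\delta\le u<0$, (2.4) holds with $\Omega=A$. Thus $q=Auv$ is a quadratic polynomial in $\omega=u+v$. Step 1 gives its value and derivative at the initial point, and (2.4) gives its second derivative. We find
$$E=Y,\qquad q=\frac{M\omega^2+X\omega-1}{Y^2},\qquad s=S+\frac\omega Y, \tag{3.3}$$
up to $O(1/A)$ in each coefficient.

The displayed polynomial is convex, and it is negative at $-\delta$ and at $0$. It is therefore uniformly negative on $[-\delta,\delta']$ for some $\delta'\in(0,L)$. For large $A$, the path thus remains in $\{u<0\}$ until $\omega=\delta'$.

At that moment $v\ge\delta'$, so $Au=q/v$ is bounded. By (2.4), so is $P=A\dot u$. Hence, up to $O(1/A)$,
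$$v=\delta',\qquad Au=\frac{X-h(\delta')}{Y^2},\qquad \dot v=Y,\qquad P=\frac{\mu_0(\delta')}Y .$$

**STEP 3: The departure.** Put $U=Au$ for $u<0$ and $U=u$ for $u\ge0$, and write $U_\pm=\max(\pm U,0)$. Then
$$\frac{dU}{dv}=\frac{P^2}{\mu_0(\rho)},\qquad \frac{d\log P}{dv}=\frac{\mu_0'(\rho)}{\mu_0(\rho)},\qquad \frac{ds}{dv}=\frac P{\mu_0(\rho)},$$
where $\rho=v-U_++U_-/A$. As $A\to\infty$, this converges to the locally Lipschitz system with $\rho=v-U_+$. While $U\le0$, the limiting solution is
$$P=\frac{\mu_0(v)}Y,\qquad U=\frac{X-h(v)}{Y^2},\qquad s=S+\frac vY .$$
If $U$ reaches $0$, the solution continues as the Minkowski geodesic of Definition 3.3(ii). It therefore exists up to $v=L$, and the solutions for finite $A$ converge to it uniformly.

At $v=L$, the state of the refracted path thus tends to
$$Y'=P,\qquad X'=\mu_0(L)U_--h(L-U_+),\qquad S'=s+\frac{L-U}{P}.$$
This is $T_L$, and the limiting value of $s$ exceeds $S$. Continuity of $T_L$ follows from continuous dependence for the limiting system. ∎

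By induction and continuity, any finite composition of mirror maps can be approximated arbitrarily well, on a compact family, by actual steps. We call this *realizing* the composition. At each step we remain free to take $A$ as large, and then $w$ as small, as we wish.

### 3.3 Detecting mass: the filter and the fold

A star marks the state of the light ray that we wish to keep short.

**Lemma 3.5** (The filter). *Fix $L>0$ and a state $(0,X_*,Y_*,S_*)$. There are numbers $c_n\to\infty$ and compositions $F_n$ of four mirror maps, of total length tending to $0$, such that*
$$Y\circ F_n\to\frac1L\Big(\frac Y{Y_*}\Big)^3,\qquad \frac{X\circ F_n}{c_n}\to\Big(\frac Y{Y_*}\Big)^6-1,\qquad S\circ F_n\to S$$
*uniformly on compact sets of states. At the starred state, $X\circ F_n=0$.*

*Proof.* Define $\kappa>0$ by $\kappa^4=Y_*^9/L$. We use the lengths $n^{-2}$, $n^{-7}$, $(\kappa n^{12})^{-1}$ and $c_n^{-1}$, in this order. Subscripts denote the successive images of a state.

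For large $n$, the first two maps are in the outer case. By (3.1),
$$Y_1\sim n^4/Y,\qquad X_1\sim n^6/Y^2,\qquad Y_2\sim n^{10}Y,\qquad X_2\sim n^{13}Y^2,$$
and $S_2=S+O(n^{-2})$.

The third map has length $l=(\kappa n^{12})^{-1}$ and is in the inner case. Here $v_0\sim1/X_2=o(l)$. The Minkowski geodesic starts with $\dot u_0=\mu_0(v_0)/Y_2$, so
$$E=\dot u_0+Y_2\sim n^{16}Y^3 .$$
It reaches $v=l$ after an affine time $\tau\le2l/E$. At that moment, (2.4) gives
$$ul=v_0\dot u_0\tau+M\tau^2=o(l^2),\qquad l\dot u\le\dot q=v_0\dot u_0+2M\tau=o(lE).$$
Thus $\rho\sim l$ and $\dot v\sim E$. It follows that
$$X_3\sim-\kappa n^{12},\qquad Y_3=\frac{\mu_0(\rho)}{\dot v}\sim\frac{\kappa^2n^8}{Y^3},\qquad S_3-S_2=\frac{v_0}{Y_2}+\tau+\frac\rho{Y_3}\to0 .$$

Let $c_n$ be the positive root of $c(c-X_{3*})=Y_{3*}^2$, so that $c_n\sim\kappa^3n^4/Y_*^6$. The fourth map is in the outer case, and this choice makes $X_{4*}=0$. By (3.1),
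$$Y_4\sim\frac{c_n^2}{Y_3}\to\frac{\kappa^4Y^3}{Y_*^{12}},\qquad \frac{X_4}{c_n}=\frac{c_n|X_3|}{Y_3^2}-1+o(1)\to\frac{Y^6}{Y_*^6}-1,$$
and $S_4-S_3=O(n^{-4})$. ∎

**Corollary 3.6** (Effects of the filter). *Let primes denote images under $T_L\circ F_n$.*

*(i) We have $(X_*',Y_*',S_*')\to(0,1/L,S_*+3L^2)$.*

*(ii) On compact sets of states with $Y<Y_*$, we have $S'\to\infty$ uniformly.*

*(iii) On a compact set of states with $0<M<L^{-2}$, for all large $n$, each state satisfies $X'<X'_*$ or $Y'>Y'_*$.*

*Proof.* By (3.1),
$$T_L(0,0,1/L,S)=(0,0,1/L,S+3L^2), \tag{3.4}$$
which gives (i). In (ii), $X\circ F_n\to-\infty$ while $Y\circ F_n$ stays bounded. So $T_L$ is in the outer case, and the last term of (3.1) diverges.

For (iii), suppose first that $T_L$ is in the inner case. Then $X'<-h(L)$, which is uniformly negative because $ML^2<1$, whereas $X_*'\to0$. In the outer case $X\circ F_n\le1/L$, so Lemma 3.5 forces $Y/Y_*\le1+o(1)$. Hence
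$$Y'=\frac{\mu_0(L)}{Y\circ F_n}\ge\frac{1+ML^2-o(1)}L,$$
whereas $Y'_*\to1/L$. ∎

Part (iii) is where mass is detected. It says that all states with $M>0$ in the given set avoid the half-line $\{Y=Y_*',\ X\ge X_*'\}$. One pulse of tuned strength converts this into the hypothesis of part (ii).

**Lemma 3.7** (The fold). *In a configuration, let $\lambda$ be a geodesic with starred state, and let $K$ be a compact family. Suppose each member of $K$ satisfies $Y\ne Y_*$ or $X<X_*$. For every $\varepsilon>0$ there is a step after which $Y'<Y'_*$ on $K$, and $S_*'<S_*+\varepsilon$.*

*Proof.* Take $\xi=0$ and $l=1/Y_*$. Use the strength $A=a^2$ and the length $l/a$, with $a$ large. The refracted paths then reach $v=l/a$ during the bounce described by (3.3).

At that moment write $u=-\zeta/a$. Then $q=-l\zeta$, so $\zeta$ is bounded, and $\omega=(l-\zeta)/a$. With $\zeta_0=1/(lY^2)$, (3.3) gives
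$$\zeta=\zeta_0-\frac{X\zeta_0(l-\zeta_0)}a+O(a^{-2}),\qquad \dot q=\frac XY+O(a^{-1}).$$
The last identity in (2.4) now yields
$$\begin{aligned}\frac{Y'}{a^2}&=\frac{\zeta Y+X/(aY)}{l+\zeta}+O(a^{-2})\\ &=\frac{Y}{1+l^2Y^2}+\frac1a\,\frac{2lY\,X}{(1+l^2Y^2)^2}+O(a^{-2}),\end{aligned}\tag{3.5}$$
uniformly on $K\cup\{\lambda\}$. The leading term has its unique maximum at $Y=Y_*$, where the coefficient of $1/a$ is $X/2$.

By compactness, there is $\eta>0$ such that this coefficient is at most $X_*/2-\eta$ for all members of $K$ with $|Y-Y_*|\le\eta$. For the other members, the leading term lies below its maximum by a fixed amount. So $Y'<Y_*'$ on $K$ for large $a$.

Finally, $Y'_*$ is of order $a^2$. Along $\lambda$ we therefore get
$$S_*'=s+\frac{a\zeta+l/a}{Y_*'}=S_*+O(1/a).$$
Fix $a$ large, and then take $w$ small. ∎

### 3.4 Geodesics of small angular momentum

The normalization $J=1$ loses compactness as $J\to0$. The following estimate covers that range, including geodesics that meet the axis.

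**Lemma 3.8** (A uniform gain). *There is an absolute constant $c_0>0$ with the following property. Let $0<L\le1$, and let $f$ be quiet after $\xi-L/2$. Let $K$ be a compact family with $M=1$ and $J\le L$, starting in $\{v\le\xi-L/2\}$. After a step of length $L$ from $(f,\xi)$, with $A$ sufficiently large and then $w$ sufficiently small,*
$$s(\xi+L/2)-s(\xi-L/2)\ge c_0L\qquad\text{on }K .$$

*Proof.* Put $d=L/20$. Before the step, on $\{v\ge\xi-L/2,\ \rho>0\}$ we have
$$\Omega\ge4/5,\qquad\mu\ge4/5,\qquad \partial_v\log(\Omega\mu)\le2\rho\psi_v^2+4|\psi_v|\le1 .$$
Also $\mu\le2000$ there whenever $\rho\ge d/2$. We distinguish three cases.

(a) *At some $v_*\in[\xi-L/4,\xi]$ we have $\rho\ge d$ and $P\ge1/2$.* Since $d\rho/dv\le1$, we have $\rho\ge d/2$ on $[v_*-d/2,v_*]$. By (2.3), $P\ge1/4$ on this interval. Hence $s$ increases there by at least $d/16000$.

(b) *At $v=\xi$ we have $\rho\ge d$ and $P\le1/2$.* These geodesics form a compact subfamily. The system (3.2) is valid for every $J$. It shows that, for large $A$, their refracted paths reach $u=\xi-d/2$ before $v=\xi+L/2$, staying off the axis. The parameter spent on the way tends to $P(\xi)^{-1}\int\Omega\,du\ge4d/5$. By Lemma 2.4 and compactness, the geodesics spend at least $d/2$ once $A$ is large and $w$ is small.

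(c) *Neither (a) nor (b) holds.* Then $\rho<d$ at $v=\xi$. Wherever $\rho\ge d$ in $[\xi-L/4,\xi]$ we have $P<1/2$, so $du/dv<1$ and $\rho$ is increasing. It follows that $\rho<d$ on the whole interval.

This segment lies in the Minkowskian region $\{u>\xi-L/2\}$, so it is straight. Along it, $t$ increases by at least $4d$, while $(x,y)$ moves by at most $d$. Thus
$$1=M=\dot t^2-\dot x^2-\dot y^2\ge\tfrac{15}{16}\dot t^2,$$
and $s$ increases by at least $2d$. ∎

### 3.5 Proof of the main result

**Proposition 3.9** (One stage of the construction). *Let $(f,\xi)$ be a configuration. Let $\lambda$ be a geodesic with $M=0$ and $J=1$, and let $K$ be a compact family with $M=1$, all starting in $\{v\le\xi\}$. Given $\varepsilon,R>0$, finitely many steps lead to a configuration $(f',\xi')$ with $\xi'\ge\xi+1$ such that*

*(i) the quantity $S$ of $\lambda$ has increased by less than $\varepsilon$;*

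*(ii) $s(\xi')>R$ for every geodesic in $K$.*

*Proof.* The construction has four parts, each of which increases the quantity $S$ of $\lambda$ by less than $\varepsilon/4$. Every filter below is built from the current state of $\lambda$.

**STEP 1: Small angular momentum.** Choose an integer $D\ge1$ with $c_0D>R$. Then choose $L$, the reciprocal of a positive integer, with $3L^2+3DL<\varepsilon/4$. Realize $T_L\circ F_n$, followed by $D/L$ further copies of $T_L$. By Corollary 3.6(i) and (3.4), the increase of $S$ along $\lambda$ can be made arbitrarily close to $3L^2+3DL$.

Each of the last $D/L$ steps follows a step of length $L$. So Lemma 3.8 applies to each of them, on $v$-intervals with disjoint interiors. All members of $K$ with $J\le L$ thereby acquire $s\ge c_0D>R$. Also, $\xi$ has advanced by at least $1$.

**STEP 2: Detecting mass.** Reparametrize the members of $K$ with $J\ge L$ so that $J=1$. They form a compact family $K'$ on which $M>0$. It suffices to make their new parameter exceed $R'=R\max_KJ$.

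Choose $L'>0$ with $6L'^2<\varepsilon/4$ and $ML'^2<1$ on $K'$. Realize $T_{L'}\circ F_n$ for a large $n$. By Corollary 3.6(iii), each member of $K'$ then has $X<X_*$ or $Y>Y_*$. This condition is open and $K'$ is compact, so it survives a sufficiently accurate realization. By Corollary 3.6(i), the cost to $\lambda$ is less than $\varepsilon/4$.

**STEP 3: Folding.** Apply Lemma 3.7 with $\varepsilon/4$. Now $Y<Y_*$ on all of $K'$.

**STEP 4: Amplification.** Realize $T_{L'}\circ T_{L'}\circ F_n$ for a large $n$. By Corollary 3.6(ii), we can arrange $S>R'+1$ on $K'$ before the last step. Proposition 3.4 then gives $s>R'$ after it. The cost to $\lambda$ is arbitrarily close to $6L'^2$, by Corollary 3.6(i) and (3.4). ∎

*Proof of Theorem 3.1.* Start with $(f_1,\xi_1)=(0,0)$ and a null geodesic $\lambda$ with $M=0$ and $J=1$, starting in $\{v<0\}$.

Given $(f_j,\xi_j)$, let $K_j$ consist of all future causal vectors with $M=1$ that are based in $\{v\le\xi_j\}$ and have Euclidean norm at most $j$ in $T\mathbb R^4=\mathbb R^8$. This set is compact. Apply Proposition 3.9 with $\varepsilon=2^{-j}$ and $R=j$ to obtain $(f_{j+1},\xi_{j+1})$.

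We have $\xi_j\to\infty$, and $f_{j+1}=f_j$ on $(-\infty,\xi_j]$. Hence $f=\lim f_j$ is smooth, and $g_f=g_{f_j}$ on $\{v\le\xi_j\}$.

Let $S_j$ denote the quantity $S$ of $\lambda$ in the $j$-th configuration. Along $\lambda$,
$$s(\xi_j)\le S_j\le S_1+1\qquad\text{for all }j.$$
Thus $v\to\infty$ at finite affine parameter, and $\lambda$ is future incomplete.

Any geodesic with $M>0$ can be normalized to $M=1$. It then belongs to $K_j$ for all large $j$, so $s(\xi_{j+1})>j$ and it is future complete. It is past complete by Lemma 2.2. ∎

## 4 Outlook

Our waves receive pulses from infinity forever and are invariant under translation along the axis. We do not know whether timelike completeness implies null completeness for developments of asymptotically flat vacuum data.

We also make no claim about spacelike geodesics. Those with $g_f(\dot\sigma,\dot\sigma)=-p^2$ have $M=0$, so the filter does not distinguish them from $\lambda$. It would be interesting to find a vacuum spacetime whose only incomplete geodesics are null.

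## Appendix A. A null complete, timelike incomplete wave

We prove Theorem 1.3. The line $\{r=0,\ z=0\}$ is the fixed set of the isometry $(x,y,z)\mapsto(-x,-y,-z)$. It is therefore a timelike geodesic, with proper time $\int e^{-f}dt$. By Lemma 2.2, it suffices to find $f$ vanishing on $(-\infty,0]$ such that $\int_0^\infty e^{-f}dt<\infty$ and all nonradial null geodesics are future complete.

Start with $\xi_1=0$ and $b_0=0$. Suppose $f$ is defined on $(-\infty,\xi_j]$ and equals $b_{j-1}$ near $\xi_j$. Let $K_j$ be the compact family of future null vectors with $\max(|p|,J)=1$ that are based in $\{v\le\xi_j\}$ and have Euclidean norm at most $j$ in $T\mathbb R^4$. These geodesics stay in $\{u\ge-2j\}$. Below, $C_j$ denotes constants independent of the parameter $b$.

**STEP 1: Raising the level.** For $b\ge b_{j-1}+1$, let $f$ increase smoothly to $b$ on $[\xi_j,\xi_j+1]$ and then stay constant. Let $\tilde f$ be $f-b$ times a cutoff which equals $1$ on $[-2j,\infty)$ and $0$ on $(-\infty,-2j-1]$.

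On $\{u\ge-2j\}$, the substitution $\tilde z=e^{2b}z$ turns $g_f$ into $e^{-2b}g_{\tilde f}$. The two metrics thus have the same affinely parametrized geodesics there. Their constants are related by $\tilde p=p$ and $\tilde J=e^{2b}J$.

The support of $\tilde f$ lies in an interval independent of $b$, and $|\tilde f|\le C_jb$. By (2.6), there is $\xi\le C_jb^2$ with $\xi\ge\xi_j+2$ such that $\tilde f$ is quiet after $\xi-1$.

**STEP 2: Lengthening the null geodesics.** We make steps from $(\tilde f,\xi)$. The members of $K_j$ with $\tilde J\le1/2$ have $|p|=1$, hence $M=1$. By Lemma 3.8, they acquire $s>j$ after $\lfloor2j/c_0\rfloor+1$ steps of length $1/2$.

Those with $\tilde J\ge1/2$ form a compact family, which we reparametrize to $\tilde J=1$. Take a starred state with $M=0$ whose $Y_*$ exceeds all their current values of $Y$. Realize $T_1\circ T_1\circ F_n$ for a large $n$. By Corollary 3.6(ii) and Proposition 3.4, their parameters become as large as we wish. In particular, they exceed $j$ in the original normalization. These last steps have total length at most $3$.

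Call the final time $\xi_{j+1}$, and add the same pulses to $f$.

**STEP 3: Proper time on the axis.** We have $\xi_{j+1}\le C_jb^2$, and all pulses are nonnegative. Therefore
$$\int_{\xi_j}^{\xi_{j+1}}e^{-f}dt\le e^{-b_{j-1}}+C_jb^2e^{-b}.$$
Choose $b=b_j$ so that the last term is at most $2^{-j}$. Since $b_j\ge j$, the resulting function $f$ satisfies $\int_0^\infty e^{-f}dt<\infty$.

Every nonradial null geodesic, suitably normalized, lies in $K_j$ for all large $j$. It satisfies $s(\xi_{j+1})>j$ for those $j$, and is therefore future complete. ∎
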